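\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Optimal uniform rates for regression with mixed smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines the minimax rate in the uniform norm for regression functions with dominating mixed smoothness on $[0,1]^d$. For mixed H\"older smoothness $r>0$, the rate is
$(\log n/n)^{r/(2r+1)}(\log n)^{(d-1)(r+1)/(2r+1)}$.
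We also obtain the exact rate for mixed Sobolev classes with any integrability index $1\le p\le\infty$. The covariates may form a $\beta$-mixing random field, and their densities are unknown and only assumed to be bounded from below. The rates are attained by reweighting the sample, fitting one large sparse grid series, and smoothing the fit. A data-driven version adapts without loss to isotropic, anisotropic, mixed and interaction structures of H\"older type. Finally, we show that adaptation to arbitrary decay patterns of tensor product coefficients is free if and only if $d\le2$. For $d\ge3$ it costs a factor $(\log n)^{(d-2)/4}$, up to a power of $\log\log n$.
\end{abstract}

\maketitle

\section{Introduction}

Error bounds in the uniform norm are needed whenever an estimated regression function is maximized, inverted, or reported with a confidence band. For H\"older smoothness $r$ in dimension $d$, the best possible bound is the rate $(\log n/n)^{r/(2r+d)}$ of \cite{St82}, which deteriorates quickly as $d$ grows. A standard remedy is to assume dominating mixed smoothness, that is, to control derivatives of order $r$ in all variables at once. This assumption underlies sparse grids and tensor product splines. See \cite{BuGr04} and \cite{DuTeUl18} for its role in approximation theory.

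The goal of this paper is to find the analogue of Stone's uniform rate under mixed smoothness, with the exact power of the logarithm. This power matters, because it is the only place where the dimension enters the rate. We seek the rate for every positive smoothness, and without any regularity of the design density.

For the $L^2$ loss, estimation under mixed smoothness is studied in \cite{Li00}, \cite{Ne00}, and \cite{ZhSi23}, among others. For the uniform loss, sharp results are available for H\"older classes on an interval and for anisotropic H\"older classes (\cite{Do94}, \cite{Be04}). \cite{va23} obtains uniform rates, up to powers of $\log n$, under a mixed variation constraint. We are not aware of earlier work that determines the uniform rate for the mixed H\"older classes or for the full scale of mixed Sobolev classes.

The general theory of series estimators does not settle the question. The bounds of \cite{BeChChKa15} and \cite{ChCh15}, and those of \cite{KuMa24} for spatial data, multiply the approximation error by the uniform operator norm of a least squares projection. This norm is bounded for splines and wavelets on a full grid (\cite{Hu03}, \cite{ChCh15}). On a sparse grid it is unbounded even for the uniform design, so these bounds lose at least a logarithmic factor. Moreover, a sparse grid contains very thin boxes, and at that resolution a rough design density cannot be estimated and divided out.

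Our contributions are as follows.

First, we construct a series estimator that is stable in the uniform norm under a rough unknown design. We weight the observations so that the empirical Gram matrix of a sparse grid space of dimension $n^{1-o(1)}$ is close to the identity. The weighted least squares projection then has uniform norm $n^{o(1)}$. We smooth the fit only afterwards, so this norm multiplies a negligible term and does not enter the rate. The weights are a matrix version of the calibration weights of \cite{DeSa92}. We control the Gram matrix by coupling and a matrix Bernstein inequality, as in \cite{ChCh15} and \cite{KuMa24}. The passage from $L^2$ to uniform bounds by an iteration follows an idea of \cite{DaPr26}, who use it to discretize the uniform norm of hyperbolic cross polynomials at uniformly distributed points.

Second, we determine the optimal uniform rate for a general family of classes defined by the decay of tensor product coefficients. From this we derive the rate for mixed H\"older classes, and a variant of the estimator gives the rate for mixed Sobolev classes. As in \cite{Do94}, the lower bounds come from functions with a high peak and a small $L^2$ norm. Here a peak is a sum of bumps on logarithmically many boxes of equal volume and different shapes, which explains the additional logarithm.

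Third, we study adaptation. The selection rule of \cite{GoLe09,GoLe11} yields one estimator that is optimal for all the usual structures of H\"older type. Adaptation to arbitrary decay patterns is free for $d\le2$ but not for $d\ge3$. The obstruction is the one met in estimating the sum of a sparse vector (\cite{CoCoTs17}).

Section \ref{sec:main} contains the model, the estimator, and the main results. Section \ref{sec:ex} gives examples of smoothness classes and of dependent data, and Section \ref{sec:con} concludes. All proofs are in the Appendix.

\subsection{Notation}
Let $\N=\{0,1,\dots\}$ and $[d]=\{1,\dots,d\}$. For $k\in\N^d$, write $|k|=\sum_jk_j$. The cardinality of a set $S$ is $\#S$. The norms $\|\cdot\|_p$ and the inner product $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure on $[0,1]^d$, and $\|\cdot\|$ is the Euclidean or spectral norm. We write $a_n\lesssim b_n$ if $a_n\le Cb_n$, and $a_n\asymp b_n$ if also $b_n\lesssim a_n$. Constants may depend on the fixed parameters of the model and the class, but not on $n$ or on the regression function. Throughout, $n$ is sufficiently large. Dyadic intervals are closed on the left and open on the right, except that the last one contains $1$.

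\section{Series estimators under mixed smoothness}\label{sec:main}

We first describe the model and the sampling assumptions (Sections \ref{ss:model} and \ref{ss:dep}). We then define the estimator and bound its uniform error (Section \ref{ss:unif}), establish the optimal rates (Section \ref{ss:opt}), and treat adaptation (Section \ref{ss:ad}).

\subsection{Regression model}\label{ss:model}
Let $I_n\subset\mathbb Z^q$ be a set of $n$ sites. We observe $(X_i,Y_i)\in[0,1]^d\times\R$, where
\[
Y_i=f(X_i)+\varepsilon_i,\qquad i\in I_n .
\]
We consider two classical scales of smoothness.

For $\mathbf r\in(0,\infty)^d$, let $\Delta_{j,h}$ be the difference of order $\lceil r_j\rceil$ with step $h$ in the $j$th variable. The \emph{mixed H\"older class} $\mathcal H^{\mathbf r}(M)$ consists of the continuous functions $f$ such that
\begin{equation}\label{eq:holder}
\Big|\Big(\prod_{j\in u}\Delta_{j,h_j}\Big)f(x)\Big|\le M\prod_{j\in u}|h_j|^{r_j}\quad\text{for all }u\subset[d],
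\end{equation}
whenever the left side is defined. For integer $r_j$, this says that the corresponding mixed derivatives are bounded.

For an integer $r\ge1$, write $\partial^u=\prod_{j\in u}\partial_j^r$. For $1\le p\le\infty$ with $r>1/p$, the \emph{mixed Sobolev class} $\mathcal W^r_p(M)$ is the uniform closure of the set of smooth $f$ with $\max_{u\subset[d]}\|\partial^uf\|_p\le M$. Taking the closure allows the derivatives to be measures when $p=1$.

\subsection{Sampling design and dependence structure}\label{ss:dep}
For $i\in I_n$ and $S\subset I_n$, consider the total variation distance between the law of $(X_i,(X_j)_{j\in S})$ and the product of its two marginals. Let $\beta(a;b)$ be the supremum of this distance over all $i$ and $S$ such that $\#S\le b$, and every site of $S$ precedes $i$ lexicographically and is at $\ell^\infty$ distance at least $a$ from $i$.

\begin{assumption}\label{ass}
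There are constants $g_0,C_0,\kappa_0,\gamma,\sigma>0$ such that the following hold.
\begin{itemize}
\item[(i)] Each $X_i$ has a density $g_i$ with $g_i\ge g_0$ on $[0,1]^d$.
\item[(ii)] $\beta(a;b)\le C_0b^{\kappa_0}\exp(-a^\gamma)$ for all $a,b\ge1$.
\item[(iii)] $\E[\exp(\sum_iw_i\varepsilon_i)\mid X]\le\exp(\sigma^2\|w\|^2/2)$ for all $w\in\R^{I_n}$, where $X=(X_i)_{i\in I_n}$.
\end{itemize}
\end{assumption}

Condition (i) asks for neither continuity nor an upper bound, and the densities may vary with the site. Our estimators use neither $g_i$ nor $g_0$. Condition (ii) holds for independent covariates, and Condition (iii) allows heteroscedastic and spatially correlated errors; see Section \ref{ss:fields}.

In the \emph{reference model}, the $X_i$ are independent and uniform, and the $\varepsilon_i$ are independent $N(0,\sigma^2)$ variables, independent of $X$. We call $\phi_n$ the \emph{optimal uniform rate} on a class $\mathcal F$ if there are constants $c,C>0$ and an estimator $f^*$ such that
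\begin{align*}
\sup_{f\in\mathcal F}\Prob(\|f^*-f\|_\infty>C\phi_n)&\to0\quad\text{under Assumption \ref{ass}},\\
\inf_{\tilde f}\sup_{f\in\mathcal F}\Prob(\|\tilde f-f\|_\infty\ge c\phi_n)&\to1\quad\text{in the reference model},
\end{align*}
where the infimum is over all estimators.

\subsection{Uniform convergence rates}\label{ss:unif}
Fix an integer $\rho\ge1$. Let $\Pi_m$ be the orthogonal projection in $L^2[0,1]$ onto the functions that are polynomials of degree less than $\rho$ on each dyadic interval of length $2^{-m}$ (cf.\ \cite{Al93}). Set $\Pi_{-1}=0$, and define
\[
D_k=\bigotimes_{j=1}^d(\Pi_{k_j}-\Pi_{k_j-1}),\qquad D_\Lambda=\sum_{k\in\Lambda}D_k,\qquad N(\Lambda)=\sum_{k\in\Lambda}2^{|k|}
\]
for $k\in\N^d$ and finite $\Lambda\subset\N^d$. The $D_k$ are mutually orthogonal projections, and we use the same symbols for their kernels. The Legendre basis shows that $\Pi_m(x,x)\le\rho^22^m$, with equality at the left endpoints of the intervals. Hence, by the Cauchy--Schwarz inequality,
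\begin{equation}\label{eq:kernel}
|D_k(x,y)|\le\rho^{2d}2^{|k|}1\{y\in R_k(x)\},
\end{equation}
where $R_k(x)$ is the dyadic box containing $x$ with sides $2^{-\max(k_j-1,0)}$.

We consider functions $f=\sum_kD_kf$ with $\sum_k\|D_kf\|_\infty<\infty$, and we write
\[
b_f(\Lambda)=\sum_{k\notin\Lambda}\|D_kf\|_\infty .
\]
Let $\K_\ell=\{k\in\N^d:|k|\le\ell\}$, and set
\[
\delta_n=\exp(-\sqrt{\log n}),\qquad L=\lfloor\log_2(n\delta_n^3)\rfloor .
\]
The sparse grid space $V$ is the range of $D_{\K_L}$. For nonnegative weights $\omega=(\omega_i)$, define the operator $G_\omega$ on $V$ by
\[
\langle G_\omega v,w\rangle=\frac1n\sum_i\omega_iv(X_i)w(X_i).
\]
Let $\hat\omega$ solve the semidefinite program
\begin{equation}\label{eq:sdp}
\text{minimize }\max_i\omega_i\quad\text{subject to }\omega\ge0,\ \|G_\omega-I\|\le\delta_n,
\end{equation}
with ties broken by the smallest Euclidean norm. Let $\hat Q$ be the optimal value, and define
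\[
\hat f=\operatorname*{arg\,min}_{v\in V}\sum_i\hat\omega_i(Y_i-v(X_i))^2 .
\]
If \eqref{eq:sdp} is infeasible, we set $\hat Q=\infty$ and let all estimators be zero. The fit $\hat f$ is heavily undersmoothed, and we estimate $f$ by a truncation $D_\Lambda\hat f$.

\begin{proposition}\label{prp:main}
Suppose that Assumption \ref{ass} holds, and let $\Lambda\subset\K_L$. With probability at least $1-C/n$, we have $\hat Q\le1/g_0$ and
\[
\|D_\Lambda\hat f-f\|_\infty\le b_f(\Lambda)+C\sigma\sqrt{\frac{N(\Lambda)\log n}{g_0n}}+\Gamma_nb_f(\K_L),
\]
where $\Gamma_n=\exp(C\sqrt{\log n}\,\log\log n)=n^{o(1)}$.
\end{proposition}

The first two terms are the bias and the stochastic error that one would have in a white noise model. The norm of the empirical projection appears only in the last term, where it multiplies the approximation error at the much finer level $L$.

\subsection{Optimal uniform rates}\label{ss:opt}
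For a nonnegative sequence $a=(a_k)_{k\in\N^d}$, define
\[
\B(a)=\{f:\|D_kf\|_\infty\le a_k\text{ for all }k\},\qquad
\psi_n(a)=\inf_{\Lambda}\Big\{\sum_{k\notin\Lambda}a_k+\sqrt{\frac{N(\Lambda)\log n}{n}}\Big\},
\]
where the infimum is over finite sets.

\begin{theorem}\label{thm:gen}
Suppose that $\max_{|k|=\ell}a_k=2^{-s\ell+o(\ell)}$ as $\ell\to\infty$, for some $s>0$. Then $\psi_n(a)$ is the optimal uniform rate on $\B(a)$. It is attained by $D_\Lambda\hat f$ for a set of the form $\Lambda=\{k:a_k>\lambda2^{|k|}\}$.
\end{theorem}

The next two theorems give the rates for the classical classes. In both, $\rho$ is at least as large as the smoothness indices.

\begin{theorem}\label{thm:holder}
Let $\mathbf r\in(0,\infty)^d$, $r=\min_jr_j$, and $\nu=\#\{j:r_j=r\}-1$. The optimal uniform rate on $\mathcal H^{\mathbf r}(M)$ is
\[
\Big(\frac{\log n}{n}\Big)^{\frac r{2r+1}}(\log n)^{\frac{\nu(r+1)}{2r+1}} .
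\]
\end{theorem}

\begin{theorem}\label{thm:sob}
Let $r\ge1$ be an integer, $1\le p\le\infty$, and $s=r-1/p>0$. The optimal uniform rate on $\mathcal W^r_p(M)$ is
\[
\Big(\frac{\log n}{n}\Big)^{\frac s{2s+1}}(\log n)^{\frac{(d-1)(s+1-1/p)}{2s+1}} .
\]
\end{theorem}

For example, the rate under mixed Lipschitz smoothness is $n^{-1/3}(\log n)^{(2d-1)/3}$. Both theorems cover the boundary of the cube. For Theorem \ref{thm:sob}, we replace the truncation by a one-sided smoothing of $\hat f$, which makes different boxes use essentially disjoint parts of the derivative.

\subsection{Adaptation}\label{ss:ad}
Here we assume that the constant $\sigma$ in Assumption \ref{ass}(iii) is known. Given a family $\LL$ of subsets of $\K_L$ and a penalty $v:\LL\to[0,\infty)$, define
\begin{equation}\label{eq:GL}
\hat B(\Lambda)=\max_{\Lambda'\in\LL}\big\{\|D_{\Lambda'\setminus\Lambda}\hat f\|_\infty-v(\Lambda)-v(\Lambda')\big\}_+,\qquad
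\hat\Lambda\in\operatorname*{arg\,min}_{\Lambda\in\LL}\{\hat B(\Lambda)+2v(\Lambda)\}.
\end{equation}
Let $\LL_n$ consist of the intersections of $\K_L$ with all Boolean combinations of $\lfloor\log_2L\rfloor$ half-spaces. If $d\le2$, we add all lower subsets of $\K_L$, that is, the sets that contain $k'$ whenever they contain some $k\ge k'$. Let
\[
v(\Lambda)=\kappa\sigma\sqrt{\hat QN(\Lambda)\log n/n},
\]
where $\kappa$ is a sufficiently large constant depending only on $d$ and $\rho$. With these choices, set $\hat f^{\rm ad}=D_{\hat\Lambda}\hat f$.

\begin{theorem}\label{thm:ad}
Suppose that Assumption \ref{ass} holds. With probability at least $1-C/n$,
\[
\|\hat f^{\rm ad}-f\|_\infty\le C\min_{\Lambda\in\LL_n}\Big\{b_f(\Lambda)+\sqrt{\frac{N(\Lambda)\log n}{n}}\Big\}+3\Gamma_nb_f(\K_L).
\]
In particular, $\hat f^{\rm ad}$ attains the optimal uniform rate on every class $\mathcal H^{\mathbf r}(M)$ with $\max_jr_j\le\rho$.
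\end{theorem}

Section \ref{ss:poly} gives further classes on which $\hat f^{\rm ad}$ is optimal. We now ask whether one estimator can be optimal for all decay patterns at once. For $s>0$, let $\mathbb A_s$ be the set of nonnegative sequences such that $a_k\le2^{-s|k|}$ for all $k$, with equality when $k=(\ell,0,\dots,0)$. For an estimator $\tilde f$ and $\pi>0$, define
\[
\mathcal R_n(\tilde f,\pi)=\sup_{a\in\mathbb A_s}\sup_{f\in\B(a)}\Prob\big(\|\tilde f-f\|_\infty>\pi\psi_n(a)\big).
\]

\begin{theorem}\label{thm:price}
Let $s>0$. There are constants $c,C>0$ such that the following hold.
\begin{itemize}
\item[(i)] If $d\le2$, then $\mathcal R_n(\hat f^{\rm ad},C)\to0$ under Assumption \ref{ass}.
\item[(ii)] If $d\ge3$, there is an estimator $\tilde f$, not depending on $s$, such that under Assumption \ref{ass},
\[
\mathcal R_n\big(\tilde f,C(\log n)^{(d-2)/4}(\log\log n)^{1/2}\big)\to0 .
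\]
\item[(iii)] If $d\ge3$, then in the reference model,
\[
\liminf_{n\to\infty}\inf_{\tilde f}\mathcal R_n\big(\tilde f,c(\log n)^{(d-2)/4}\big)\ge1/2 .
\]
\end{itemize}
\end{theorem}

Thus a restriction on the family of structures, such as the one in $\LL_n$, is necessary for adaptation without loss exactly when $d\ge3$. We have not closed the gap of $(\log\log n)^{1/2}$ between (ii) and (iii).

\section{Examples}\label{sec:ex}

\subsection{Polyhedral smoothness classes}\label{ss:poly}
Let $\mathcal A\subset[0,\infty)^d$ be a finite set, and let $h(k)=\max_{\alpha\in\mathcal A}\alpha\cdot k$. Let $s$ be the minimum of $h$ on the simplex $\{x\in[0,\infty)^d:\sum_jx_j=1\}$, and let $\nu$ be the dimension of the polytope $F$ of minimizers.

\begin{proposition}\label{prp:poly}
Suppose that $s>0$ and $a_k=M2^{-h(k)}$. Then Theorem \ref{thm:gen} applies, and
\[
\psi_n(a)\asymp\Big(\frac{\log n}{n}\Big)^{\frac s{2s+1}}(\log n)^{\frac{\nu(s+1)}{2s+1}} .
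\]
This rate is attained by $\hat f^{\rm ad}$.
\end{proposition}

Mixed smoothness corresponds to $\mathcal A=\{\mathbf r\}$. If $f$ satisfies \eqref{eq:holder} only for $\#u\le1$, then Step 1 of the proof of Theorem \ref{thm:holder} places it in the class with $h(k)=\max_jr_jk_j$. Here $s=(\sum_j1/r_j)^{-1}$ and $\nu=0$, and we recover the rates of \cite{St82} and \cite{Be04}. The hybrid choice $h(k)=r|k|+t\max_jk_j$ with $t>0$ gives $s=r+t/d$ and $\nu=0$. So any amount of additional isotropic smoothness removes the additional logarithm.

Interaction models are also covered. If a function depends only on the variables in $u\subset[d]$, then $D_k$ annihilates it unless $k_j=0$ for all $j\notin u$. For a sum of finitely many such components, take the union of their optimal index sets. This union is a Boolean combination of a fixed number of half-spaces. Hence $\hat f^{\rm ad}$ attains the slowest of the component rates without knowing which variables interact.

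\subsection{Dependent data}\label{ss:fields}
Assumption \ref{ass}(ii) holds for finitely dependent random fields. For $q=1$, it holds for geometrically $\beta$-mixing time series, because $\beta(a;b)$ is at most the usual coefficient between past and future. For Condition (iii), let
\[
\varepsilon_i=\tau(X_i)\sum_{j\in\mathbb Z^q}\theta_{i-j}\eta_j,
\]
where $\tau$ is bounded, $\sum_j|\theta_j|<\infty$, and the $\eta_j$ are independent, independent of $X$, and satisfy $\E e^{t\eta_j}\le e^{t^2/2}$ for all $t$. Young's convolution inequality gives Condition (iii) with $\sigma=\|\tau\|_\infty\sum_j|\theta_j|$.

\section{Conclusion}\label{sec:con}

We have determined the optimal uniform rates for regression on mixed H\"older and mixed Sobolev classes. The rates hold for dependent data and for unknown design densities that are only bounded from below. On the H\"older scale they are attained adaptively, and we have found the dimensions in which adaptation to arbitrary decay patterns has a cost. The exact order of this cost, sharp asymptotic constants, and errors with finitely many moments are left open.

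\appendix

\section{Proofs for Section \ref{sec:main}}

Throughout, $t_n=\sqrt{\log n/n}$.

\subsection{Proof of Proposition \ref{prp:main}}
Let $K$ be the kernel of $D_{\K_L}$. By \eqref{eq:kernel},
\[
\zeta^2:=\sup_xK(x,x)\le\rho^{2d}N(\K_L)\lesssim n\delta_n^3(\log n)^{d-1}.
\]
Thus $\dim V\le\zeta^2\le n$, and $\|v\|_\infty\le\zeta\|v\|_2$ for $v\in V$. In Step 1 we show that \eqref{eq:sdp} is feasible. In Steps 2 and 3 we bound the projection and the noise, and in Step 4 we combine the bounds.

(Step 1) Let $e(x)$ be the vector formed by an orthonormal basis of $V$, and set $Z_i=e(X_i)e(X_i)'/g_i(X_i)$ and $R=\zeta^2/g_0\ge1$. Then $\E Z_i=I$, $\|Z_i-I\|\le R$, and $\E(Z_i-I)^2\preceq RI$.

Let $a=\lceil((\kappa_0+3)\log n)^{1/\gamma}\rceil$, and split $I_n$ into its residue classes modulo $a$. There are at most $a^q$ classes. Within a class, add the sites one at a time in lexicographic order. By the triangle inequality, the joint law of the covariates in a class of size $m$ is within $m\beta(a;n)\le C_0mn^{-3}$ in total variation of the product of its marginals (cf.\ \cite{Yu94}). Apply Lemma \ref{lem:tropp} to each class, under the product law, with $x=n\delta_n/a^q\le n$. This gives
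\[
\Prob\Big(\Big\|\frac1n\sum_iZ_i-I\Big\|>\delta_n\Big)\le C_0n^{-2}+2a^qn\exp\Big(-\frac{3n\delta_n^2}{8a^{2q}R}\Big)\lesssim\frac1n,
\]
because the exponent is at least $\delta_n^{-1}$ divided by a power of $\log n$. Hence the weights $1/g_i(X_i)$ are feasible with probability at least $1-C/n$. In particular, the event $\mathcal E_n=\{\hat Q\le1/g_0\}$, which depends only on $X$, has probability at least $1-C/n$. From now on we work on $\mathcal E_n$ and write $G=G_{\hat\omega}$.

(Step 2) Let $\mu=n^{-1}\sum_i\hat\omega_i\delta_{X_i}$, where $\delta_{X_i}$ is the unit mass at $X_i$. Define $T\varphi=\int K(\cdot,y)\varphi(y)\,d\mu(y)$, so that $T=G$ on $V$. For $k\in\K_L$, the indicator of $R_k(x)$ belongs to $V$. The constraint in \eqref{eq:sdp} therefore gives
\[
\mu(R_k(x))\le2\operatorname{vol}(R_k(x))\le2^{d+1-|k|}.
\]
With $B=(2\rho^2)^d(L+1)^d$, it follows from \eqref{eq:kernel} that
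\[
\|T\varphi\|_\infty\le2B\|\varphi\|_\infty,\qquad\|D_S\varphi\|_\infty\le B\|\varphi\|_\infty\quad(S\subset\K_L).
\]
The operator $E=I-G$ on $V$ thus has norm at most $2B+1$ in $\|\cdot\|_\infty$, and at most $\delta_n$ in $\|\cdot\|_2$. Let $m=\lceil\sqrt{\log n}\rceil$, so that $\delta_n^m\le1/n$. Since $G^{-1}=\sum_{j<m}E^j+E^mG^{-1}$, we obtain for $v\in V$
\[
\|G^{-1}v\|_\infty\le\sum_{j<m}(2B+1)^j\|v\|_\infty+2\zeta\delta_n^m\|v\|_2\le(2B+1)^m\|v\|_\infty .
\]
Consequently, with $\Gamma_n$ as in the proposition,
\begin{equation}\label{eq:stab}
\|D_SG^{-1}T\varphi\|_\infty\le2B^2(2B+1)^m\|\varphi\|_\infty\le\Gamma_n\|\varphi\|_\infty\qquad(S\subset\K_L).
\end{equation}

(Step 3) Let $\xi=G^{-1}n^{-1}\sum_i\hat\omega_i\varepsilon_iK(\cdot,X_i)$. For $h\in V$, we have $\langle h,\xi\rangle=\sum_iw_i\varepsilon_i$ with $w_i=\hat\omega_i(G^{-1}h)(X_i)/n$. These weights depend only on $X$, and
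\[
\|w\|^2\le\frac{\hat Q}n\langle h,G^{-1}h\rangle\le\frac{2\hat Q}n\|h\|_2^2 .
\]
Now let $x\mapsto h_x\in V$ be a polynomial of degree less than $\rho$ in each variable on each dyadic cube of side $2^{-L}$, and put $H=\sup_x\|h_x\|_2$. By tensor product interpolation on each cube, $\sup_x|\langle h_x,\xi\rangle|$ is at most a constant times its maximum over $\rho^d2^{dL}\le\rho^dn^d$ fixed points. Assumption \ref{ass}(iii) and a union bound give, for all $y\ge0$,
\begin{equation}\label{eq:noise}
\Prob\Big(\sup_x|\langle h_x,\xi\rangle|>C_1\sigma H\sqrt{\hat Q(y+\log n)/n}\ \Big|\ X\Big)\le e^{-y}/n,
\end{equation}
where $C_1$ depends only on $d$ and $\rho$. In particular, the choice $h_x=D_S(\cdot,x)$ bounds $\|D_S\xi\|_\infty$, with $H^2\le\rho^{2d}N(S)$.

(Step 4) The normal equations give
\begin{equation}\label{eq:dec}
\hat f=D_{\K_L}f+G^{-1}T(f-D_{\K_L}f)+\xi .
\end{equation}
By \eqref{eq:stab}, for every $S\subset\K_L$,
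\begin{equation}\label{eq:dec2}
\|D_S\hat f-D_Sf\|_\infty\le\Gamma_nb_f(\K_L)+\|D_S\xi\|_\infty .
\end{equation}
Take $S=\Lambda$, and use $\|D_\Lambda f-f\|_\infty\le b_f(\Lambda)$ and \eqref{eq:noise} with $y=0$. \qed

\subsection{Proof of Theorem \ref{thm:gen}}
Write $\psi_n=\psi_n(a)$, and let $\ell=\lfloor\log_2n/(2s+1)\rfloor$. Taking $\Lambda=\K_\ell$ gives $\psi_n\le n^{-s/(2s+1)+o(1)}$. For the converse, consider the index at level $\ell$ with the largest $a_k$. It is either in $\Lambda$ or not, so $\psi_n\ge\min(a_k,t_n2^{\ell/2})$. Hence
\begin{equation}\label{eq:order}
\psi_n=n^{-s/(2s+1)+o(1)} .
\end{equation}
Let $(b_k)$ and $\Lambda_*$ be given by Lemma \ref{lem:dual}.

(Step 1) We prove the upper bound. Since $t_n^2N(\Lambda_*)\le4\psi_n^2$, we have $N(\Lambda_*)\le n^{1/(2s+1)+o(1)}$, and so $\Lambda_*\subset\K_L$. For $f\in\B(a)$, we also have $\Gamma_nb_f(\K_L)\le n^{-s+o(1)}=o(\psi_n)$. Proposition \ref{prp:main} with $\Lambda=\Lambda_*$ gives the upper bound.

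(Step 2) We construct localized functions. Fix $j\in[d]$ and an integer $k_0\ge0$. Let $z$ range over the $2^{k_0}$ points with $z_j\in2^{-k_0}\mathbb Z\cap[0,1)$ and all other coordinates zero. If $k_j>k_0$, then each $z_i$ is a left endpoint of the dyadic intervals involved in $D_k$. Hence $D_k(z,z)\ge\rho^{2d}2^{|k|-d}$. The function $\varphi_{k,z}=D_k(\cdot,z)/D_k(z,z)$ lies in the range of $D_k$ and satisfies
\begin{equation}\label{eq:phi}
\varphi_{k,z}(z)=1,\qquad\|\varphi_{k,z}\|_\infty\le2^d,\qquad\|\varphi_{k,z}\|_2^2\le2^{d-|k|}.
\end{equation}
It vanishes unless $z_j\le x_j<z_j+2^{-k_0}$, with the usual convention at $x_j=1$. So different points $z$ give disjoint supports.

(Step 3) We prove the lower bound. Let $\eta=1/(4s+2)$. By the Cauchy--Schwarz inequality and \eqref{eq:order},
\[
\sum_{|k|\le\eta\log_2n}b_k\le n^{-1/2+\eta/2+o(1)}=o(\psi_n).
\]
Every other index has a coordinate larger than $k_0=\lfloor\eta\log_2n/d\rfloor$. Hence there is a $j$ with $\sum_{k_j>k_0}b_k\ge\psi_n/(4d)$. For $0<c\le2^{-d}$, set
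\[
f_z=c\sum_{k:\,k_j>k_0}b_k\varphi_{k,z}.
\]
By \eqref{eq:phi} and orthogonality, $f_z\in\B(a)$, $\|f_z\|_2^2\le2^dc^2t_n^2$, and $c\psi_n/(4d)\le\|f_z\|_\infty\le\psi_n$. There are at least $n^{\eta/(2d)}$ such functions, with disjoint supports. Lemma \ref{lem:test} applies when $c$ is small. \qed

\subsection{Proof of Theorem \ref{thm:holder}}

(Step 1) We prove the upper bound. Fix $x$ and $k$, and let $u=\{j:k_j\ge1\}$. For $j\in u$, the functional $\varphi\mapsto(\Pi_{k_j}-\Pi_{k_j-1})\varphi(x_j)$ is uniformly bounded, is supported on an interval of length $2^{1-k_j}$, and annihilates polynomials of degree less than $\rho$. By Lemma \ref{lem:whitney}, it is bounded by a constant times the largest difference of order $\lceil r_j\rceil$ of $\varphi$ on that interval. For $j\notin u$, the corresponding functional is bounded.

Functionals and differences in different variables commute. We can therefore apply these bounds one variable at a time, and \eqref{eq:holder} yields
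\[
\|D_kf\|_\infty\le CM2^{-\mathbf r\cdot k}.
\]
Moreover, $f=\sum_kD_kf$, because $\Pi_m^{\otimes d}f\to f$ uniformly for continuous $f$. The upper bound follows from Proposition \ref{prp:poly} with $\mathcal A=\{\mathbf r\}$.

(Step 2) We construct the alternatives. Assume that $r_j=r$ exactly for $j\le\nu+1$. Let $\chi:\R\to[0,1]$ be smooth, equal to one on $[-1/4,1/4]$, and supported in $(-1/2,1/2)$. For a large integer $\ell$, put $k_0=\lceil\ell/(2d)\rceil$ and
\[
\mathcal S=\{k\in\N^{\nu+1}:|k|=\ell,\ \min_jk_j\ge k_0\},\qquad
\Phi_z(x)=\sum_{k\in\mathcal S}\prod_{j=1}^{\nu+1}\chi\big(2^{k_j}(x_j-z_j)\big).
\]
Here $z_1=(i-1/2)2^{-k_0}$ with $1\le i\le2^{k_0}$, and the other $z_j$ equal $1/2$. These $2^{k_0}$ functions have disjoint supports. The inner product of the terms $k$ and $k'$ is at most
\[
\prod_j2^{-\max(k_j,k_j')}=2^{-\ell}2^{-\sum_j|k_j-k_j'|/2}.
\]
Since $\#\mathcal S\asymp\ell^\nu$, it follows that
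\begin{equation}\label{eq:spike}
\|\Phi_z\|_\infty=\#\mathcal S\asymp\ell^\nu,\qquad\|\Phi_z\|_2^2\lesssim2^{-\ell}\ell^\nu .
\end{equation}

(Step 3) We show that $c2^{-r\ell}\Phi_z\in\mathcal H^{\mathbf r}(M)$ for small $c$. Let $\Delta_h$ be the difference of order $m=\lceil r\rceil$, and write $\chi_k=\chi(2^k\cdot)$. Then
\begin{equation}\label{eq:diff}
|\Delta_h\chi_k|\lesssim\min\{1,(2^k|h|)^m\}\le(2^k|h|)^r,\qquad
\sum_{k\ge0}2^{-rk}|\Delta_h\chi_k(y)|\lesssim|h|^r .
\end{equation}
If $r<m$, the second bound follows by summing two geometric series. If $r=m$, write $\Delta_h\chi_k(y)$ as the integral of $\chi_k^{(r)}(y+y_1+\dots+y_r)$ over $[0,h]^r$. The bound then holds because the functions $2^{-rk}\chi_k^{(r)}=\chi^{(r)}(2^k\cdot)$ have disjoint supports.

For $u=[\nu+1]$, write $2^{-r\ell}=\prod_j2^{-rk_j}$ and enlarge $\mathcal S$ to $\N^{\nu+1}$. The sum then factorizes, and the second bound in \eqref{eq:diff} gives \eqref{eq:holder}. If $u$ is a proper subset of $[\nu+1]$, the first bound gives \eqref{eq:holder} with a constant of order $c\ell^\nu2^{-rk_0}=o(1)$. For all other $u$, the difference vanishes.

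(Step 4) Choose $\ell$ with $2^{(2r+1)\ell}\asymp n(\log n)^{\nu-1}$. By \eqref{eq:spike}, the functions $c2^{-r\ell}\Phi_z$ have squared $L^2$ norm $O(c^2t_n^2)$. Their uniform norm is of order $c2^{-r\ell}\ell^\nu$, which is the stated rate. Their number is at least a fixed power of $n$, so Lemma \ref{lem:test} applies when $c$ is small. \qed

\subsection{Proof of Theorem \ref{thm:sob}}
Choose $\ell$ such that
\begin{equation}\label{eq:ell}
2^{-(2s+1)\ell}\ell^{(d-1)(1-2/p)}\asymp t_n^2 .
\end{equation}
Then $\ell\le L$, and $\phi_n=2^{-s\ell}\ell^{(d-1)(1-1/p)}$ has the order stated in the theorem. The approximation bounds below pass to uniform limits, so it suffices to prove them for smooth $f$.

(Step 1) We record a consequence of Taylor's formula. For each $j$, let $\kappa_j$ be a function bounded by $C2^{k_j}$ and supported on an interval $H_j$ of length at most $C2^{-k_j}$. Suppose that $\kappa_j$ is orthogonal to the polynomials of degree less than $r$ for $j\in u$, and that $k_j\le3$ for $j\notin u$. For $j\in u$,
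\[
\int\kappa_j\varphi=\int_{H_j}P_j\varphi^{(r)},\qquad P_j(y)=\int\kappa_j(x)\frac{(x-y)^{r-1}}{(r-1)!}1\{x>y\}\,dx,
\]
and $|P_j|\lesssim2^{-(r-1)k_j}$. Applying this in each variable in $u$, and then H\"older's inequality, we obtain
\begin{equation}\label{eq:peano}
\Big|\Big\langle\bigotimes_j\kappa_j,f\Big\rangle\Big|\lesssim2^{-s|k|}\|\partial^uf\|_{L^p(H_1\times\dots\times H_d)} .
\end{equation}
In particular, $\|D_kf\|_\infty\lesssim2^{-s|k|}$, and so $b_f(\K_L)\le n^{-s+o(1)}$.

(Step 2) We define the estimator. For $x\in[0,1]$ and $m\ge3$, take the dyadic interval of length $2^{-m}$ that contains $x$. Translate it by $2^{1-m}$, to the right if $x<1/2$ and to the left otherwise, and call the result $I_m(x)\subset[0,1]$. Let $\int A_m(x,y)\varphi(y)\,dy$ be the value at $x$ of the $L^2(I_m(x))$ projection of $\varphi$ onto the polynomials of degree less than $\rho$. Set $A_2=0$ and $E_m=A_m-A_{m-1}$.

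The function $E_m(x,\cdot)$ is bounded by $C2^m$. It is supported on an interval $H_m(x)$ on which $2^{-m}\le|y-x|\le6\cdot2^{-m}$, and for $m\ge4$ it is orthogonal to the polynomials of degree less than $\rho$. Each $y$ lies in at most three of the intervals $H_m(x)$. For $x\in[0,1]^d$, define
\[
h_x=\sum_{k\in\K_\ell,\ \min_jk_j\ge3}\ \bigotimes_{j=1}^dE_{k_j}(x_j,\cdot)\in V,\qquad f^*(x)=\langle h_x,\hat f\rangle .
\]

(Step 3) We prove the upper bound. The boxes $\prod_jH_{k_j}(x_j)$ overlap at most $3^d$ times, so
\[
\|h_x\|_2^2\lesssim N(\K_\ell)\lesssim2^\ell\ell^{d-1},\qquad\|h_x\|_1\lesssim\ell^d .
\]
By continuity, $\langle\bigotimes_jA_m(x_j,\cdot),f\rangle\to f(x)$ as $m\to\infty$. Apply \eqref{eq:peano} with $u=\{j:k_j\ge4\}$. Then apply H\"older's inequality to the $O(m^{d-1})$ boxes with $|k|=m$, using their bounded overlap. This gives
\[
|f(x)-\langle h_x,f\rangle|\lesssim\sum_{m>\ell}2^{-sm}m^{(d-1)(1-1/p)}\lesssim\phi_n .
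\]
The map $x\mapsto h_x$ is piecewise polynomial as required for \eqref{eq:noise}. Since $\langle h_x,D_{\K_L}f\rangle=\langle h_x,f\rangle$, it follows from \eqref{eq:stab}--\eqref{eq:dec} that, with probability at least $1-C/n$,
\[
\|f^*-f\|_\infty\lesssim\phi_n+t_n\sqrt{2^\ell\ell^{d-1}}+\ell^d\Gamma_nb_f(\K_L)\lesssim\phi_n .
\]
The last inequality uses \eqref{eq:ell}.

(Step 4) We prove the lower bound. Take $\Phi_z$ from the preceding proof, with $\nu=d-1$. The derivatives $\partial^{[d]}$ of its terms have disjoint supports, so $\|\partial^{[d]}\Phi_z\|_p\lesssim2^{s\ell}\ell^{(d-1)/p}$. For $u\ne[d]$, the triangle inequality gives $\|\partial^u\Phi_z\|_p\lesssim\ell^{d-1}2^{s\ell-rk_0}=o(2^{s\ell})$. Hence
\[
f_z=c2^{-s\ell}\ell^{-(d-1)/p}\Phi_z\in\mathcal W^r_p(M)
\]
for small $c$. By \eqref{eq:spike} and \eqref{eq:ell}, $\|f_z\|_\infty\asymp c\phi_n$ and $\|f_z\|_2^2\lesssim c^2t_n^2$. Lemma \ref{lem:test} completes the proof. \qed

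\subsection{Proof of Theorem \ref{thm:ad}}

(Step 1) Consider the rule \eqref{eq:GL} for any family with $\emptyset\in\LL$ and $v(\emptyset)=0$. Suppose that $\mathcal E_n$ holds and that
\begin{equation}\label{eq:event}
\|D_{\Lambda'\setminus\Lambda}\xi\|_\infty\le v(\Lambda)+v(\Lambda')\quad\text{for all }\Lambda,\Lambda'\in\LL .
\end{equation}
Put $\theta=\Gamma_nb_f(\K_L)$. For every $\Lambda\in\LL$, \eqref{eq:dec2} gives
\[
\hat B(\Lambda)\le b_f(\Lambda)+\theta,\qquad\|D_\Lambda\hat f-f\|_\infty\le b_f(\Lambda)+\theta+v(\Lambda).
\]
Since $D_{\hat\Lambda}-D_\Lambda=D_{\hat\Lambda\setminus\Lambda}-D_{\Lambda\setminus\hat\Lambda}$, the definitions of $\hat B$ and $\hat\Lambda$ yield
\[
\|D_{\hat\Lambda}\hat f-D_\Lambda\hat f\|_\infty\le\hat B(\Lambda)+2v(\Lambda)+\hat B(\hat\Lambda)+2v(\hat\Lambda)\le2\hat B(\Lambda)+4v(\Lambda).
\]
Therefore
\begin{equation}\label{eq:oracle}
\|D_{\hat\Lambda}\hat f-f\|_\infty\le\min_{\Lambda\in\LL}\{3b_f(\Lambda)+5v(\Lambda)\}+3\theta .
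\end{equation}

(Step 2) Half-spaces in $\R^d$ have VC dimension $d+1$, so they cut out at most $((L+1)^d+1)^{d+1}$ subsets of $\K_L$. There are at most $2^L$ Boolean functions of $\lfloor\log_2L\rfloor$ variables. If $d\le2$, each lower subset of $\K_L$ is determined by a monotone lattice path, so there are at most $4^{L+1}$ of them. Hence $\#\LL_n\le n^3$.

Apply \eqref{eq:noise} with $y=6\log n$ to all the sets $\Lambda'\setminus\Lambda$. For large $\kappa$, \eqref{eq:event} then holds with conditional probability at least $1-1/n$, and \eqref{eq:oracle} gives the stated inequality. For $a_k=CM2^{-\mathbf r\cdot k}$, the set in Theorem \ref{thm:gen} is cut out by a single half-space and belongs to $\LL_n$. This proves the last assertion. \qed

\subsection{Proof of Theorem \ref{thm:price}}
The argument for \eqref{eq:order} is uniform over $a\in\mathbb A_s$. So, uniformly, the set $\Lambda_*$ of Lemma \ref{lem:dual} satisfies $N(\Lambda_*)\le n^{1/(2s+1)+o(1)}$, and $\Gamma_nb_f(\K_L)=o(\psi_n(a))$ for $f\in\B(a)$.

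(Step 1) We prove (i). Let $\bar\Lambda$ be the smallest lower set containing $\Lambda_*$. Since $\sum_{k'\le k}2^{|k'|}\le2^{d+|k|}$, we have $N(\bar\Lambda)\le2^dN(\Lambda_*)$. Also $b_f(\bar\Lambda)\le b_f(\Lambda_*)$ and $\bar\Lambda\in\LL_n$. The claim follows from Theorem \ref{thm:ad}.

(Step 2) We prove (ii). Let $m=\lceil(\log n)^{d/2}\rceil$. Apply \eqref{eq:GL} to the sets $\K_\ell\cup S$, indexed by the pairs $(\ell,S)$ with $-1\le\ell\le L$, $S\subset\K_L\setminus\K_\ell$, and $\#S\le m$. Use the penalty
\[
v(\ell,S)=\kappa\sigma\sqrt{\hat Q/n}\,\Big\{\sqrt{N(\K_\ell)\log n}+\sqrt{N(S)\,m\log\log n}\Big\}.
\]
There are at most $(L+2)^2$ bands $\K_{\ell'}\setminus\K_\ell$, and at most $\exp(Cm\log\log n)$ subsets of $\K_L$ with at most $m$ elements. Apply \eqref{eq:noise} to all of these sets. For $\Lambda=\K_\ell\cup S$ and $\Lambda'=\K_{\ell'}\cup S'$,
\[
D_{\Lambda'\setminus\Lambda}=D_{\K_{\ell'}\setminus\K_\ell}-D_{S\cap\K_{\ell'}}+D_{S'\setminus\Lambda}.
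\]
Hence, for large $\kappa$, \eqref{eq:event} holds with conditional probability at least $1-2/n$.

Put $N_*=N(\Lambda_*)$. Let $\ell$ be the largest integer with $2^\ell\le N_*/m$, or $\ell=-1$ if $N_*<m$, and let $S=\Lambda_*\setminus\K_\ell$. Then $\#S\le m$, $N(S)\le N_*$, and $N(\K_\ell)\lesssim N_*(\log n)^{d-1}/m$. It follows that
\[
v(\ell,S)\lesssim t_n\sqrt{N_*}\,(\log n)^{(d-2)/4}(\log\log n)^{1/2}.
\]
Since $\K_\ell\cup S\supset\Lambda_*$, \eqref{eq:oracle} proves (ii).

(Step 3) We construct the alternatives for (iii). Choose $\ell$ with $n\le2^{(2s+1)\ell}<2^{2s+1}n$, and let $k_0=\lfloor\ell/2\rfloor$ and $m=\lfloor c_1\ell^{d/2}\rfloor$. The set $\{k:|k|=\ell,\ k_1>k_0\}$ has of order $\ell^{d-1}$ elements. Since $d\ge3$, it contains $m$ disjoint groups of equal size $J\gtrsim\ell^{d-1}/m$. Let $S$ consist of one uniformly chosen element from each group, independently. Independently of $S$, let $z$ be uniform on the points used in \eqref{eq:phi}, with $j=1$. Define
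\[
f_{z,S}=b\sum_{k\in S}\varphi_{k,z},\qquad b=\min\{2^{-d},\sigma2^{-d/2}\}\,2^{-s\ell}.
\]
Let $a^S_k=2^{-s|k|}$ on $S$ and on the first axis, and let $a^S_k=0$ elsewhere. Then $a^S\in\mathbb A_s$, and both $0$ and $f_{z,S}$ belong to $\B(a^S)$. Taking for $\Lambda$ the union of $S$ and the first axis up to level $\ell$ gives $\psi_n(a^S)\lesssim2^{-s\ell}\sqrt{m\log n}$. Therefore
\begin{equation}\label{eq:ratio}
f_{z,S}(z)=mb\gtrsim(\log n)^{(d-2)/4}\psi_n(a^S).
\end{equation}

(Step 4) We bound the likelihood ratio. Let $f=f_{z,S}$ and $f'=f_{z',S'}$ be independent copies, and use the notation of Lemma \ref{lem:test}. If $z\ne z'$, then $\E_0[Z_fZ_{f'}]=1$ by \eqref{eq:LR}. If $z=z'$, then \eqref{eq:phi} and orthogonality give
\[
n\langle f,f'\rangle/\sigma^2\le\#(S\cap S'),\qquad n\|ff'\|_2^2\le(2^dmb)^2\sigma^2m=o(1).
\]
Using $e^x\le1+x+x^2$ for $|x|\le1$ in \eqref{eq:LR}, we get $\E_0[Z_fZ_{f'}]\le\exp\{\#(S\cap S')+o(1)\}$. Moreover, for small $c_1$,
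\[
\E e^{\#(S\cap S')}=\{1+(e-1)/J\}^m\le e^{2m/J}\le2^{\ell/4}.
\]
The $\chi^2$ divergence of the mixture $\bar\Prob$ of the alternatives from $\Prob_0$ is thus $O(2^{-k_0+\ell/4})=o(1)$.

For any estimator, the event $A=\{\|\tilde f\|_\infty<mb/2\}$ therefore satisfies $\Prob_0(A^c)+\bar\Prob(A)\ge1-o(1)$. The error is at least $mb/2$ on $A^c$ when $f=0$, and on $A$ when $f=f_{z,S}$. Together with \eqref{eq:ratio}, this proves (iii). \qed

\section{Proof for Section \ref{sec:ex}}

\subsection{Proof of Proposition \ref{prp:poly}}
We may take $M=1$. Put $e(k)=h(k)-s|k|\ge0$.

(Step 1) Since $h$ is Lipschitz and homogeneous, Lemma \ref{lem:hoffman} gives $e(k)\asymp\operatorname{dist}(k,|k|F)$. The polytope $mF$ can be covered by $O((m+1)^\nu)$ unit balls. So at most $C(m+1)^\nu(1+y)^d$ indices with $|k|=m$ lie within distance $y$ of it. Hence, for each $\theta>0$,
\begin{equation}\label{eq:count}
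\sum_{|k|=m}2^{-\theta e(k)}\lesssim(m+1)^\nu .
\end{equation}
Conversely, $mF$ contains at least $cm^\nu$ points at mutual distance at least $4d$. Each can be rounded to an index with $|k|=m$ by changing every coordinate by at most one. So at least $cm^\nu$ indices at level $m$ have $e(k)\le C$. In particular, $\max_{|k|=m}a_k\asymp2^{-sm}$, and Theorem \ref{thm:gen} applies.

(Step 2) Choose $\ell$ with $2^{(2s+1)\ell}\asymp n(\log n)^{\nu-1}$. Then $2^{-s\ell}\ell^\nu\asymp t_n\sqrt{2^\ell\ell^\nu}$, and both have the order stated in the proposition. Any set $\Lambda$ either contains or omits half of the indices at level $\ell$ with $e(k)\le C$. This gives $\psi_n(a)\gtrsim2^{-s\ell}\ell^\nu$.

For the upper bound, let $\lambda=2^{-(s+1)\ell}$, $b_k=\min(a_k,\lambda2^{|k|})$, and $\theta=1/(2s+2)$. For $|k|>\ell$, we use $b_k\le2^{-s|k|-e(k)}$. For $|k|\le\ell$, we use
\[
b_k\le a_k^\theta(\lambda2^{|k|})^{1-\theta}=2^{-s\ell}\,2^{-(\ell-|k|)/2}\,2^{-\theta e(k)}.
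\]
By \eqref{eq:count}, $\sum_kb_k\lesssim2^{-s\ell}\ell^\nu$. Hence the set $\Lambda=\{k:a_k>\lambda2^{|k|}\}$ satisfies
\[
\sum_{k\notin\Lambda}a_k\lesssim2^{-s\ell}\ell^\nu,\qquad N(\Lambda)\le\lambda^{-1}\sum_kb_k\lesssim2^\ell\ell^\nu .
\]
This proves the formula for $\psi_n(a)$. Finally, $\Lambda$ lies in $\K_L$ and is cut out by $\#\mathcal A$ half-spaces. It therefore belongs to $\LL_n$, and Theorem \ref{thm:ad} applies. \qed

\section{Auxiliary lemmas}

The first lemma is a discrete form of the $K$-functional formula of \cite{Ho70}.

\begin{lemma}\label{lem:dual}
Let $\sum_ka_k<\infty$. There is $\lambda\in(0,\infty]$ such that $b_k=\min(a_k,\lambda2^{|k|})$ and $\Lambda_*=\{k:a_k>\lambda2^{|k|}\}$ satisfy
\[
\sum_k2^{-|k|}b_k^2\le t_n^2,\qquad\psi_n(a)\le\sum_{k\notin\Lambda_*}a_k+t_n\sqrt{N(\Lambda_*)}\le2\sum_kb_k\le2\psi_n(a).
\]
\end{lemma}
\begin{proof}
If $\sum_k2^{-|k|}a_k^2\le t_n^2$, take $\lambda=\infty$, so that $\Lambda_*=\emptyset$. Otherwise, by continuity, choose $\lambda$ with $\sum_k2^{-|k|}b_k^2=t_n^2$. Then $\lambda^2N(\Lambda_*)\le t_n^2\le\lambda\sum_kb_k$, so $t_n\sqrt{N(\Lambda_*)}\le\sum_kb_k$. In both cases, $\sum_{k\notin\Lambda_*}a_k\le\sum_kb_k$. Finally, the Cauchy--Schwarz inequality gives $\sum_kb_k\le\sum_{k\notin\Lambda}a_k+t_n\sqrt{N(\Lambda)}$ for every finite $\Lambda$.
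\end{proof}

\begin{lemma}\label{lem:test}
Let $f_1,\dots,f_m$ have disjoint supports, where $m\ge n^\eta$ and $\eta>0$. Suppose that $\tau\le\|f_j\|_\infty\le\sigma$ and $\|f_j\|_2^2\le\eta\sigma^2t_n^2/4$ for all $j$. Then, in the reference model, every estimator satisfies
\[
\max_j\Prob_{f_j}(\|\tilde f-f_j\|_\infty\ge\tau/2)\ge1-n^{-\eta/4}.
\]
\end{lemma}
\begin{proof}
Let $Z_f=d\Prob_f/d\Prob_0$. A Gaussian integration gives
\begin{equation}\label{eq:LR}
\E_0[Z_fZ_{f'}]=\Big(\int_{[0,1]^d}\exp(ff'/\sigma^2)\Big)^n .
\end{equation}
Since $e^x\le1+2x$ on $[0,1]$, we have $\E_0Z_{f_j}^2\le n^{\eta/2}$. The events $A_j=\{\|\tilde f-f_j\|_\infty<\tau/2\}$ are disjoint. Two applications of the Cauchy--Schwarz inequality yield
\[
\frac1m\sum_j\Prob_{f_j}(A_j)\le\frac{n^{\eta/4}}m\sum_j\Prob_0(A_j)^{1/2}\le\frac{n^{\eta/4}}{\sqrt m}\le n^{-\eta/4}.\qedhere
\]
\end{proof}

The remaining three lemmas are quoted from the literature.

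\begin{lemma}[\cite{Tr12}]\label{lem:tropp}
Let $W_i$ be finitely many independent, centered, symmetric $J\times J$ matrices with $\|W_i\|\le R$ and $\|\sum_i\E W_i^2\|\le v$. Then, for $x>0$,
\[
\Prob\Big(\Big\|\sum_iW_i\Big\|\ge x\Big)\le2J\exp\Big(-\frac{x^2/2}{v+Rx/3}\Big).
\]
\end{lemma}

\begin{lemma}[\cite{Wh57}]\label{lem:whitney}
For each $m\ge1$ there is a constant $C_m$ with the following property. If $\varphi$ is continuous on a compact interval, and all its differences of order $m$ within the interval are bounded by $\epsilon$, then some polynomial of degree less than $m$ approximates $\varphi$ uniformly within $C_m\epsilon$.
\end{lemma}

\begin{lemma}[\cite{Ho52}]\label{lem:hoffman}
If $F=\{x:Ax\le b\}$ is a nonempty polyhedron, then there is a constant $C$ such that $\operatorname{dist}(x,F)\le C\|(Ax-b)_+\|$ for all $x$.
\end{lemma}

\end{document}
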